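\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sf}{S^{\mathrm f}}
\newcommand{\Sp}{S^{\mathrm p}}

\begin{document}

\title[The coincidence set in the biharmonic obstacle problem]
{Infinitely many components and non-unique blow-ups in the obstacle problem for the bi-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the coincidence set in the planar obstacle problem $\min\{u-\vf,\,\Delta^2u\}=0$ can have infinitely many connected components accumulating at an interior point, even if $\vf$ is a polynomial. Thus Lewy's finiteness theorem for analytic obstacles does not extend to elastic plates. We also construct, again with polynomial obstacles, solutions whose blow-ups are neither unique nor homogeneous.
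\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the set on which an elastic plate touches a real-analytic obstacle. For a smooth function $\vf$ on an open set $\Om\subset\R^2$, the obstacle problem for the bi-Laplacian is
\begin{equation}\label{pb}
\min\bigl\{u-\vf,\ \Delta^2u\bigr\}=0\quad\text{in }\Om .
\end{equation}
By this we mean that $u\in H^2_{\rm loc}(\Om)\subset C(\Om)$, that $u\ge\vf$, and that $\Delta^2u$ is a nonnegative measure carried by the \emph{coincidence set}
\[
\Lambda(u)=\{X\in\Om:\ u(X)=\vf(X)\}.
\]
The boundary of $\Lambda(u)$ in $\Om$ is the \emph{free boundary}. Minimizers of the bending energy $\int|\Delta u|^2$ under the constraint $u\ge\vf$ solve \eqref{pb}, and $\Delta^2u$ is the force exerted by the obstacle. We write $X=(x,y)$, and $(r,\theta)$ for polar coordinates.

\subsection{Known results}

In the classical planar problems of second order, analyticity of the obstacle forces the coincidence set to have finite topology. Lewy \cite{Le} proved that in the Signorini problem it is a finite union of intervals and points. For the Laplacian with $\Delta\vf<0$, Sakai \cite{Sa1,Sa2} classified the singularities of the free boundary, and it follows that the components of the coincidence set cannot accumulate at an interior point. This fails for $C^\infty$ obstacles \cite{Sc}. Moreover, in any dimension, monotonicity formulas show that blow-ups are homogeneous, and that they are unique at singular points; see \cite{C,W,M,GP}.

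Much less is known for \eqref{pb}. Frehse \cite{F} proved that solutions are $C^{1,1}$. Caffarelli and Friedman \cite{CF} proved that they are $C^2$ in the plane, and began the study of the coincidence set: near a point where $\Delta u>\Delta\vf$, it lies on a $C^1$ curve. Related fourth order problems were studied in \cite{CFT,Sch}, and Aleksanyan \cite{A} proved a regularity theorem for flat free boundaries. To our knowledge, it has remained open whether $\Lambda(u)$ has locally finitely many components when $\vf$ is analytic, and whether blow-ups are then homogeneous or unique. We answer these questions in the negative.

Two earlier phenomena are close to ours. Robbins \cite{R} found infinitely many contact times in a control problem with a third order state constraint, which is a one-dimensional obstacle problem of order six. Also, solutions of linear clamped plate problems oscillate near a sharp corner of a fixed boundary; see Moffatt \cite{Mo} and Coffman \cite{Co}. Our examples exploit this oscillation, in a corner formed by the free boundary itself.

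\subsection{Main results}

Our first result concerns an explicit polynomial of degree eight.

\begin{thrm}\label{th-poly}
Let $\ve>0$ be small enough, and let
\begin{equation}\label{obstacle}
\vf_*(x,y)=y^2\,(y^2-\ve^2x^2)^3 .
\end{equation}
Then there is a solution $u$ of \eqref{pb} in $B_1$, with obstacle $\vf_*$, such that $\Lambda(u)$ has infinitely many connected components.

More precisely, there are pairwise disjoint compact sets $K_j\subset(0,1)\times\{0\}$, converging to the origin, each of which is a relatively open subset of $\Lambda(u)$ of positive $\Delta^2u$-measure.
\end{thrm}

The phenomenon also occurs for the clamped circular plate, with a coincidence set that stays away from the boundary.

\begin{thrm}\label{th-disc}
There is a real entire function $\vf$, negative on $\p B_1$, such that the minimizer $u$ of $\int_{B_1}|\Delta u|^2$ in $\{u\in H^2_0(B_1):u\ge\vf\}$ satisfies the conclusions of Theorem \ref{th-poly}.
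\end{thrm}

Our last result is about blow-ups.

\begin{thrm}\label{th-blowup}
For every large even integer $d$ there are $a\in(0,1)$, $\varrho>1$, and a solution $u$ of \eqref{pb} in $\R^2$, with obstacle
\[
\vf(X)=|X|^{d-6}\,\bigl(y^2-a^2|X|^2\bigr)^3,
\]
such that $u(\varrho X)=\varrho^du(X)$ and $u$ is not homogeneous. In particular, the rescalings $s^{-d}(u-\vf)(s\,\cdot)$ have a continuum of limits as $s\downarrow0$, and none of them is homogeneous.
\end{thrm}

Along the solution of Theorem \ref{th-blowup}, every scale invariant quantity is periodic in the logarithm of the radius, hence constant if it is monotone. So no monotonicity formula whose equality case forces homogeneity can hold for \eqref{pb} with all homogeneous polynomial obstacles.

Theorems \ref{th-poly} and \ref{th-blowup} give examples in every dimension $n\ge2$, by adding variables. In all three theorems $\Delta^2\vf$ vanishes at the origin. Lewy's theorem needs no nondegeneracy assumption, but Sakai's does, and we do not know whether our examples have analogues with $\Delta^2\vf\ne0$.

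The idea behind Theorem \ref{th-poly} is the following. The function $\max\{\vf_*,0\}$ is a solution. It coincides with the obstacle outside a thin wedge, and touches it with zero force along the axis of the wedge. We show that this wedge survives small perturbations, at all scales. If a perturbed solution has finitely many components, then near the vertex it is either free or pinned along the axis. In both cases the linearized problem has only oscillating modes, which are incompatible with the unilateral constraint. Hence the leading modes must be absent, and we prove that this is exceptional in the sense of Baire category.

\subsection{Plan of the paper}

Section \ref{sec2} contains Liouville theorems for the bi-Laplacian in a sector. In Section \ref{sec3} we introduce the model solution and prove its stability. In Section \ref{sec4} we study, by blow-up, the solutions that are free or pinned near the vertex. Theorems \ref{th-poly} and \ref{th-disc} are proved in Section \ref{sec5}, and Theorem \ref{th-blowup} in Section \ref{sec6}.

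\section{The bi-Laplacian in a sector}\label{sec2}

Let $S$ be an open sector with vertex at the origin and opening $\omega\in(0,\pi/2)$. We say that $Z$ is \emph{clamped} in $S$ if $Z\in H^2(S\cap\{1/R<r<R\})$ for all $R$, and both $Z$ and $\nabla Z$ have zero trace on the sides of $S$. A clamped biharmonic function is smooth in $\overline S\setminus\{0\}$, by elliptic regularity.

\subsection{Exponents}

We call $\kappa\in\C$ an \emph{exponent} of $S$ if there is a nonzero clamped biharmonic function $r^\kappa\Psi(\theta)$. The equation for $\Psi$ is
\begin{equation}\label{ode}
\bigl(\p_\theta^2+\kappa^2\bigr)\bigl(\p_\theta^2+(\kappa-2)^2\bigr)\Psi=0 .
\end{equation}
Suppose that $\kappa\notin\{0,1,2\}$, put $\lambda=\kappa-1$, and measure $\theta$ from the bisector. The even solutions of \eqref{ode} are spanned by $\cos\kappa\theta$ and $\cos(\kappa-2)\theta$. A nonzero one is clamped if and only if
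\begin{equation}\label{char}
\sin\lambda\omega+\lambda\sin\omega=0 .
\end{equation}
For odd solutions the condition is $\sin\lambda\omega-\lambda\sin\omega=0$. In particular, every strip $|\re\kappa|\le M$ contains finitely many exponents. The first two parts of the next lemma are classical.

\begin{lemma}\label{exponents}
\begin{itemize}
\item[(a)] No exponent of $S$ is real.
\item[(b)] There is an exponent $\kappa$ with $\re\kappa>1$ whose profile $\Psi$ is even about the bisector. The function $r^{2-\kappa}\Psi$ is also clamped and biharmonic.
\item[(c)] Let $\kappa\ne1$ and $0<\alpha<\pi$. If $\Psi$ solves \eqref{ode} and
\[
\Psi(0)=\Psi'(0)=\Psi'''(0)=\Psi(\alpha)=\Psi'(\alpha)=0,
\]
then $\Psi\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $t>\omega$ we have $|\sin t|/t<(\sin\omega)/\omega$. This excludes real $\lambda$ with $|\lambda|>1$. If $\kappa\in[0,2]$, multiplying \eqref{ode} by $\overline\Psi$ gives $\int|\Psi''|^2\le4\int|\Psi'|^2$. Since $\Psi'$ vanishes at both ends, $\int|\Psi''|^2\ge(\pi/\omega)^2\int|\Psi'|^2$. Hence $\Psi\equiv0$.

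(b) The left side of \eqref{char} is an odd entire function of $\lambda$ of exponential type, with a simple zero at $0$. If it had no other zero, it would be linear by Hadamard's theorem. Its other zeros are neither purely imaginary nor equal to $\pm1$, and by oddness one of them has positive real part. Finally, \eqref{ode} is invariant under $\kappa\mapsto2-\kappa$.

(c) The conditions at $0$ show that $\Psi$ is a multiple of
\[
\cos\kappa\theta-\cos(\kappa-2)\theta=-2\sin(\lambda\theta)\sin\theta,
\]
and this function has no double zero in $(0,\pi)$.
\end{proof}

\subsection{Liouville theorems}

We use Kondrat'ev's theorem \cite{K}, see also \cite[Chapters 5 and 6]{KMR}, in the following form.

\begin{thrm}\label{kondratev}
Let $Z$ be clamped and biharmonic in $S$, with $|Z|\le C(1+r^M)$ for some $M\geq 0$. Then $Z$ is a finite sum
\begin{equation}\label{expansion}
Z=\sum_\kappa r^\kappa\sum_{k=0}^{k_\kappa}(\log r)^k\,\Psi_{\kappa,k}(\theta),
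\end{equation}
where the $\Psi_{\kappa,k}$ are smooth and each $r^\kappa\Psi_{\kappa,k_\kappa}$ is nonzero, clamped and biharmonic.
\end{thrm}

This is the usual comparison of solutions in two weighted spaces. Indeed, if $\chi$ is a radial cutoff equal to $1$ near the origin, then $\chi Z$ and $(\chi-1)Z$ solve the same clamped problem with different power weights, and their difference is $Z$.

For $\alpha\in(0,\pi/4)$ we denote
\[
\Sf=\{|\theta|<\alpha\},\qquad \Sp=\{0<\theta<\alpha\}.
\]

\begin{prop}\label{liouville}
Let $Z$ be real and as in Theorem \ref{kondratev}. Then $Z\equiv0$ in each of the following cases:
\begin{itemize}
\item[(i)] $S=\Sf$, $Z$ is even in $y$, and $Z\ge0$ on $\{\theta=0\}$;
\item[(ii)] $S=\Sp$ and $\p_y^3Z\ge0$ on $\{\theta=0\}$;
\item[(iii)] $|Z|\le Cr^\sigma$ in $S$, and $\sigma$ is not the real part of an exponent.
\end{itemize}
\end{prop}

\begin{proof}
Let $T(t)=\sum e^{\kappa t}P_\kappa(t)$ be a nonzero real-valued finite sum, with polynomials $P_\kappa\neq0$ and non-real $\kappa$. Let $\beta$ be the largest value of $\re\kappa$, and $k$ the largest degree of a $P_\kappa$ with $\re\kappa=\beta$. Then
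\[
t^{-k}e^{-\beta t}\,T(t)=Q(t)+o(1)\quad\text{as }t\to+\infty,
\]
where $Q$ is a nonzero real trigonometric sum without constant term. Since $Q$ is bounded and has mean zero, while $Q^2$ has positive mean, $\liminf_{t\to+\infty}Q(t)<0$. Therefore $T$ takes negative values. Moreover, if $|T|\le Ce^{\sigma t}$ on $\R$, then $\beta\le\sigma$, and the same argument at $-\infty$ shows that $\re\kappa=\sigma$ for every $\kappa$ in the sum.

By Lemma \ref{exponents}(a), these remarks apply to \eqref{expansion} with $t=\log r$ and $\theta$ fixed. This proves (iii).

In case (i) they give $Z=0$ on $\{\theta=0\}$, so every $\Psi_{\kappa,k}$ is even and vanishes at $0$. In case (ii) we have $\p_\theta^3Z=r^3\p_y^3Z\ge0$ on $\{\theta=0\}$, because $Z$ is clamped, and so $\Psi_{\kappa,k}'''(0)=0$. In both cases each $\Psi_{\kappa,k_\kappa}$ satisfies the hypotheses of Lemma \ref{exponents}(c). Hence the sum \eqref{expansion} is empty.
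\end{proof}

\section{The model solution and its stability}\label{sec3}

\subsection{Notation}

We work with $w=u-\vf$. Given a locally bounded function $F$, we call $w\in H^2_{\rm loc}$ a \emph{solution with load $F$} if
\begin{equation}\label{pb-w}
w\ge0,\qquad \mu:=\Delta^2w+F\ge0,\qquad w\,\mu=0 .
\end{equation}
For $F=\Delta^2\vf$ this is \eqref{pb}. A function is called \emph{symmetric} if it is even in $x$ and in $y$.

\subsection{An energy inequality}

The next lemma rests on the sign of $(w-w')(\mu-\mu')$, as Monneau's formula \cite{M} does in the second order case.

\begin{lemma}\label{energy}
Let $w,w'$ be solutions in $\Om$ with loads $F,F'$, and let $z=w-w'$. Then, for every $\zeta\in C_c^\infty(\Om)$ with $0\le\zeta\le1$,
\[
\frac12\int\zeta^4|D^2z|^2+\int\zeta^4z\,(F-F')\le C\int\bigl(|\nabla\zeta|^4+|D^2\zeta|^2\bigr)z^2,
\]
where $C$ is an absolute constant.
\end{lemma}

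\begin{proof}
We have $\Delta^2z=\mu-\mu'-(F-F')$ and $z(\mu-\mu')=-w'\mu-w\mu'\le0$. We may test the equation with $\zeta^4z$, since its mollifications converge both uniformly and in $H^2$. This gives
\[
\int D^2z:D^2(\zeta^4z)+\int\zeta^4z\,(F-F')\le0 .
\]
Let $H=\int\zeta^4|D^2z|^2$, let $J=\int\zeta^2|\nabla\zeta|^2|\nabla z|^2$, and let $Q$ be the integral on the right in the statement. Expanding, we get
\[
H+\int\zeta^4z\,(F-F')\le C\sqrt H\,\bigl(\sqrt J+\sqrt Q\bigr).
\]
An integration by parts gives $J\le C\sqrt Q\,(\sqrt H+\sqrt J)$. We conclude by Young's inequality.
\end{proof}

Next, a small solution under a positive load vanishes. The proof is the usual energy method for dead cores; see \cite{ADS}.

\begin{lemma}\label{deadcore}
There is $\delta_0>0$ such that every solution $w$ in $B_1$ with load $F\ge1$ and with $w\le\delta_0$ vanishes in $B_{1/2}$.
\end{lemma}

\begin{proof}
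Let $r_k=\frac12+2^{-k-1}$ and $a_k=\int_{B_{r_k}}(|D^2w|^2+w)$ for $k\ge1$. Lemma \ref{energy} with $w'=0$ and $F'=0$ gives
\[
a_1\le C\delta_0^2,\qquad a_{k+1}\le C\,16^k\,a_k\,\|w\|_{L^\infty(B_{r_k})}.
\]
As long as $a_k\le1$, the Sobolev inequality gives $\|w\|_{L^\infty(B_{r_k})}\le Ca_k^{1/2}$. Thus $a_{k+1}\le C\,16^ka_k^{3/2}$, and $a_k\to0$ if $\delta_0$ is small.
\end{proof}

\subsection{The model solution}

Let $\ve\in(0,1/2)$, let $\vf_*$ be as in \eqref{obstacle}, and set
\[
W=\{|y|<\ve|x|\},\qquad f=\Delta^2\vf_*,\qquad w_*=-\vf_*\,\chi_W .
\]

\begin{lemma}\label{model}
If $\ve$ is small, then $f\ge y^4$ outside $W$, and $w_*$ is a solution in $\R^2$ with load $f$. The measure $\mu_*=\Delta^2w_*+f$ vanishes in $W$.
\end{lemma}

\begin{proof}
In the variable $v=\ve x$ we have $\vf_*=y^2(y^2-v^2)^3$ and $\Delta=\p_y^2+\ve^2\p_v^2$. Hence, for $|v|\le|y|$ and small $\ve$,
\[
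f=1680y^4-1080v^2y^2+72v^4+O(\ve^2y^4)\ge y^4 .
\]
The function $\vf_*$ is nonpositive in $W$, nonnegative outside $W$, and vanishes to third order on $\p W$. If $\nu$ is the outer normal of $W$, it follows that
\[
\mu_*=\Delta^2(\vf_*\chi_{W^c})=f\chi_{W^c}+\p_\nu^3\vf_*\,\mathcal H^1|_{\p W}\ge0 .
\]
This measure is carried by $W^c$, where $w_*=0$.
\end{proof}

We now locate the zero set of nearby solutions in the annulus $A=\{\frac12\le|X|\le1\}$. The main point is that, near the $x$-axis, contact can only occur on the axis itself.

\begin{lemma}\label{geometry}
For every $\eta\in(0,\ve/2]$ there is $\delta_\eta>0$, depending also on $\ve$, with the following property. Let $w$ be a symmetric solution in $B_2$ with load $f+g$, and assume that $|w-w_*|\le\delta_\eta$ and $|g|\le\delta_\eta$ in $B_2$. Then, in $A$,
\begin{equation}\label{location}
w=0\ \text{ where }\ |y|\ge(\ve+\eta)|x|,\qquad
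w>0\ \text{ where }\ 0<|y|\le(\ve-\eta)|x| .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_\eta$. In this proof, constants depend on $\ve$ and $\eta$. In a fixed neighborhood of $A\cap\{|y|\ge(\ve+\eta)|x|\}$ we have $w\le\delta$ and $f+g\ge c>0$. The first assertion follows from Lemma \ref{deadcore}, rescaled to small discs.

Suppose now that $w(X_0)=0$, where $X_0=(x_0,y_0)\in A$ and $0<|y_0|\le(\ve-\eta)|x_0|$. Then $|x_0|\ge1/4$ and $cy_0^2\le w_*(X_0)\le\delta$, so that $h:=|y_0|\le C\sqrt\delta$. Let $X_1=(x_0,0)$ and $D=B_{\ve/20}(X_1)$. The concentric disc of twice the radius lies in $W$, and there $z=w-w_*$ satisfies $\Delta^2z=\mu-g$. Testing with a cutoff gives $\mu(D)\le C\delta$. Hence the measure $\tilde\mu=(\mu-g)|_D$ has total variation at most $C\delta$.

Let $G=\frac1{8\pi}|X|^2\log|X|$ be the fundamental solution of $\Delta^2$. The function $z-G*\tilde\mu$ is biharmonic and bounded by $C\delta$ in $D$, so its Hessian is bounded by $C\delta$ in $B_{\ve/40}(X_1)$. For a unit vector $e$, set
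\[
D_ev(X)=h^{-2}\bigl(v(X+he)+v(X-he)-2v(X)\bigr).
\]
Since $\p_{ee}G=\frac1{4\pi}\log|X|+O(1)$ and $G(hY)=h^2G(Y)+\frac1{8\pi}h^2(\log h)|Y|^2$, we have
\[
D_eG(X)=\frac1{4\pi}\log\bigl(h+|X|\bigr)+O(1),
\]
uniformly in $X$, $e$ and $h$. As $|X_0-X_1|=h$, it follows that
\[
\bigl|D_{e_2}z(X_1)-D_{e_1}z(X_0)\bigr|\le C\delta .
\]
On the other hand, $w\ge0$ and $w(X_1\pm he_2)=0$, so $D_{e_2}w(X_1)\le0\le D_{e_1}w(X_0)$. Therefore
\[
C\delta\ge D_{e_2}w_*(X_1)-D_{e_1}w_*(X_0)=2\ve^6x_0^6+O(h),
\]
which is impossible for small $\delta$.
\end{proof}

\subsection{Stability at all scales}

Because the wedge is thin, perturbations decay towards its vertex faster than $w_*$ does.

\begin{lemma}\label{onestep}
If $\ve$ is small, the following holds. Let $m\le\delta_{\ve/2}$, and let $w$ be a symmetric solution in $B_2$ with load $f+g$. If $|w-w_*|\le m$ and $|g|\le\ve m$ in $B_2$, then $|w-w_*|\le4^{-9}m$ in $B_{1/2}$.
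\end{lemma}

\begin{proof}
By Lemma \ref{geometry}, $z=w-w_*$ vanishes in $A\cap\{|y|\ge2\ve|x|\}$, and the rest of $A$ has area at most $C\ve$. We apply Lemma \ref{energy} with $\zeta\in C_c^\infty(B_1)$ equal to $1$ in $B_{3/4}$, and find
\[
\int_{B_{3/4}}|D^2z|^2\le C\ve m^2 .
\]
Since $z=0$ on the fixed open set $\{\frac12<|X|<\frac34,\ |y|>|x|\}$, the Sobolev--Poincar\'e inequality gives $|z|\le C\sqrt\ve\,m$ in $B_{3/4}$. All these constants are absolute, so the result follows for small $\ve$.
\end{proof}

Until the end of Section \ref{sec5}, we fix $\ve$ as in Lemmas \ref{model} and \ref{onestep}, and we let $\alpha=\arctan\ve$. For each of the sectors $\Sf$ and $\Sp$ we fix an exponent as in Lemma \ref{exponents}(b). We then choose $\sigma\ge4$ larger than the real parts of these two exponents, and different from the real part of every exponent of $\Sf$ and $\Sp$. Finally, we fix an even integer $N>\sigma$.

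\begin{dfn}
Let $\delta=4^{-9}\delta_{\ve/2}$. A symmetric solution $w$ in $B_2$ with load $f+g$ is \emph{admissible} if
\[
\sup_{B_2}|w-w_*|<\delta\qquad\text{and}\qquad\sup_{B_2\setminus\{0\}}|X|^{-N}|g|<2^{-N}\ve\delta .
\]
\end{dfn}

\begin{prop}\label{stability}
For every $\eta\in(0,\ve/2]$ there is $r_\eta>0$ such that every admissible solution satisfies \eqref{location} in $\overline{B_{r_\eta}}$. One can take $r_{\ve/2}=1$.
\end{prop}

\begin{proof}
For $s\le1$, the function $w_s=s^{-8}w(s\,\cdot)$ is a solution with load $f+g_s$, where $g_s=s^{-4}g(s\,\cdot)$ satisfies $|g_s|\le s\ve\delta$ in $B_2$. By Lemma \ref{onestep} and induction, $|w_s-w_*|\le s\delta$ in $B_2$ for $s=4^{-k}$. Hence $|w_s-w_*|\le4^9s\delta$ in $B_2$ for all $s\le1$. It remains to apply Lemma \ref{geometry} to $w_s$.
\end{proof}

\section{Free and pinned solutions}\label{sec4}

For $\rho\in(0,1)$ let $I_\rho=(0,\rho)\times\{0\}$. An admissible solution $w$ is \emph{free} on $I_\rho$ if $\mu(I_\rho)=0$, and \emph{pinned} on $I_\rho$ if $w=0$ on $I_\rho$. We refer to these as the two \emph{types}, and we associate with them the sectors $S=\Sf$ and $S=\Sp$, respectively. The solution $w_*$ is of both types.

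\begin{lemma}\label{components}
Let $w$ be admissible, and assume that for every $\rho$ it is neither free nor pinned on $I_\rho$. Then there are pairwise disjoint compact sets $K_j\subset(0,1)\times\{0\}$, converging to the origin, which are relatively open subsets of $\{w=0\}$ with $\mu(K_j)>0$.
\end{lemma}

\begin{proof}
By assumption, we can choose inductively $x_j\downarrow0$ in $(0,1)$ such that $w(x_j,0)>0$ and $\mu\bigl((x_{j+1},x_j)\times\{0\}\bigr)>0$. Let $K_j$ be the zero set of $w$ in $[x_{j+1},x_j]\times\{0\}$. By Proposition \ref{stability}, it is also the zero set of $w$ in the open set $B_1\cap\{x_{j+1}<x<x_j,\ |y|<\ve x/2\}$.
\end{proof}

Our task is therefore to show that the two types are exceptional.

\subsection{Blow-ups}

\begin{lemma}\label{compactness}
Let $w_k,w_k'$ be admissible solutions with loads $F_k,F_k'$, all of the same type on $I_\rho$. Let $s_k\to0$ and $m_k>0$, and set
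\[
Z_k=\frac{(w_k-w_k')(s_k\,\cdot)}{m_k},\qquad
\Gamma_k=\frac{s_k^4\,(F_k-F_k')(s_k\,\cdot)}{m_k}.
\]
Assume that the $Z_k$ are locally uniformly bounded in $\R^2$, and that $\Gamma_k\to\Gamma$ locally uniformly. Then a subsequence of $Z_k$ converges locally uniformly to a symmetric function $Z$, which vanishes outside $W$, is clamped in $S$, and satisfies $\Delta^2Z=-\Gamma$ in $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, the $Z_k$ are bounded in $H^2_{\rm loc}(\R^2)$. A subsequence converges weakly in this space, and locally uniformly, to a symmetric function $Z$. By Proposition \ref{stability}, $Z=0$ outside $W$. Hence $Z$ and $\nabla Z$ have zero trace on $\p W$. In the pinned case the same holds on the $x$-axis, since $Z$ vanishes there and $\p_yZ$ is odd in $y$.

Let $K\subset S$ be compact. By Proposition \ref{stability} and the definition of the types, the measures $\mu_k$ and $\mu_k'$ vanish on $s_kK$ for large $k$. Thus $\Delta^2Z_k=-\Gamma_k$ in the interior of $K$, and we pass to the limit.
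\end{proof}

\subsection{Decay at the vertex}

We first show that a solution of either type contains no slowly decaying mode. The scales are selected as in \cite{Se}.

\begin{prop}\label{decay}
Let $w$ be admissible, and free or pinned on $I_\rho$. Then $w-w_*=O(|X|^N)$ as $X\to0$.
\end{prop}

\begin{proof}
Let $M(s)=\sup_{B_s}|w-w_*|$, and suppose that $s^{-N}M(s)$ is unbounded. Let $s_k$ maximize this function on $[1/k,1]$, and put $m_k=M(s_k)$. Then $s_k\to0$ and $s_k^{-N}m_k\to\infty$. We apply Lemma \ref{compactness} to $w$ and $w_*$. Here $\Gamma=0$, and the limit satisfies
\[
\sup_{B_1}|Z|=1,\qquad |Z|\le\max\{1,|X|^N\}.
\]
Since $w_*=0$ on the $x$-axis, $Z\ge0$ there. In the free case, Proposition \ref{liouville}(i) gives $Z=0$ in $S$.

In the pinned case we use that $\Delta^2(w-w_*)=\mu-g$ in $W$, where $f+g$ is the load of $w$. It gives $\Delta^2Z\ge0$ in $W$. Since $Z$ is even in $y$, and clamped and biharmonic in $\Sp$, we have
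\[
\Delta^2Z=2\,\p_y^3Z(x,0^+)\,\mathcal H^1|_{\{y=0\}}\quad\text{in }\Sf .
\]
Hence Proposition \ref{liouville}(ii) gives $Z=0$ in $S$.

In both cases $Z\equiv0$ by symmetry, a contradiction.
\end{proof}

This yields a uniform estimate for the difference of two solutions of the same type.

\begin{prop}\label{uniform}
For every $\rho$ there is a constant $C_\rho$ with the following property. Let $w,w'$ be admissible solutions with loads $F,F'$, of the same type on $I_\rho$. Assume that, for some $s\le1$ and $L>0$,
\[
|w-w'|\le Ls^\sigma\quad\text{and}\quad|F-F'|\le L|X|^{\sigma-4}\qquad\text{in }B_s .
\]
Then $|w-w'|\le C_\rho L|X|^\sigma$ in $B_s$.
\end{prop}

\begin{proof}
By Proposition \ref{decay}, the function $t\mapsto t^{-\sigma}\sup_{B_t}|w-w'|$ tends to zero as $t\downarrow0$. It therefore attains its maximum $L'$ over $(0,s]$.

If the statement fails, there are sequences as above, all of one type, with $L_k'/L_k\to\infty$. Let $t_k\le s_k$ be the maximum points. Since $L_k't_k^\sigma\le L_ks_k^\sigma$, we have $t_k/s_k\to0$. We apply Lemma \ref{compactness} at the scales $t_k$, with $m_k=L_k't_k^\sigma$. In $B_{s_k/t_k}$,
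\[
|Z_k|\le|X|^\sigma,\qquad|\Gamma_k|\le\frac{L_k}{L_k'}\,|X|^{\sigma-4}.
\]
The limit $Z$ is clamped and biharmonic in $S$, with $|Z|\le|X|^\sigma$ and $\sup_{B_1}|Z|=1$. This contradicts Proposition \ref{liouville}(iii).
\end{proof}

\section{Proof of Theorems \ref{th-poly} and \ref{th-disc}}\label{sec5}

In this section $\Om=B_4$. Fix a symmetric nonnegative function $b\in H^2(\Om)$. For a bounded symmetric $F$, let $w[F]$ be the unique minimizer of
\[
\int_\Om\Bigl(\frac12|\Delta w|^2+Fw\Bigr)\quad\text{in}\quad\{w\in b+H^2_0(\Om):\ w\ge0\}.
\]
It is a symmetric solution with load $F$. Adding the variational inequalities for $w[F]$ and $w[F']$, we see that $z=w[F]-w[F']$ satisfies
\begin{equation}\label{lipschitz}
\int_\Om|D^2z|^2\le\int_\Om|z|\,|F-F'| .
\end{equation}
In particular, $F\mapsto w[F]$ is continuous from $L^\infty(\Om)$ to $H^2(\Om)\subset C(\overline\Om)$.

\subsection{A Baire category argument}

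Fix a bounded symmetric function $F_0$. Let $\mathcal G$ be a Fr\'echet space of symmetric continuous functions on $\overline\Om$, on which $\sup_{\Om\setminus\{0\}}|X|^{-N}|g|$ is a continuous norm. Then the set
\[
\mathcal O=\{g\in\mathcal G:\ w[F_0+g]\text{ is admissible}\}
\]
is open. Let $T=B_1\cap\{0<|y|<\ve|x|/2\}$, and consider the following approximation property.
\begin{itemize}
\item[(R)] For every $g_0\in\mathcal O$ and every symmetric $\gamma\in C_c^\infty(T)$, there are $g\in\mathcal G$ and a symmetric $\phi\in C_c^\infty(\{w[F_0+g_0]>0\})$ such that
\[
|g-\Delta^2\phi-\gamma|\le|X|^N\quad\text{in }\Om .
\]
\end{itemize}

\begin{prop}\label{baire}
Assume {\rm(R)}. Then, for all $g$ in a dense $G_\delta$ subset of $\mathcal O$, the solution $w[F_0+g]$ is neither free nor pinned on any $I_\rho$.
\end{prop}

\begin{proof}
Fix $\rho$ and one of the two types. The set of $g\in\mathcal O$ for which $w[F_0+g]$ has this type on $I_\rho$ is relatively closed. For pinned solutions this is clear. For free solutions it holds because, by Proposition \ref{stability}, being free means that $\mu=0$ in the open set $B_\rho\cap\{|y|<\ve x/2\}$.

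It is enough to consider $\rho=1/j$. By Baire's theorem, we only need to show that this closed set has no interior point. Suppose that $g_0$ is one, and write $F=F_0+g_0$ and $w=w[F]$.

Let $S$ be the sector of the given type, and $\kappa$ the exponent that we fixed for it, so that $1<\re\kappa<\sigma$. Let $Z^*=r^{2-\kappa}\Psi$ be as in Lemma \ref{exponents}(b). It is real-analytic and not identically zero in $S$, and it is even in $y$ when $S=\Sf$. Hence there is a real symmetric $\gamma\in C_c^\infty(T\setminus\overline{B_{1/2}})$ such that
\begin{equation}\label{nonzero}
\int_S\gamma\,Z^*\ne0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: a load at scale $s$.} Let $s\in(0,1)$ and $\gamma_s=s^{-4}\gamma(\cdot/s)$. By (R), there are $g$ and $\phi$ with
\[
g-\Delta^2\phi=\gamma_s+e,\qquad|e|\le|X|^N .
\]
For $t>0$ set
\[
w^t=w[F+tg],\qquad w'=w^t+t\phi,\qquad F'=F+t(\gamma_s+e).
\]
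If $t$ is small, depending on $s$, then $w^t$ has the given type, and both $w^t$ and $w'$ are bounded below by a positive constant on the support of $\phi$. So $w'$ has the same zero set as $w^t$, and $\Delta^2w'+F'=\Delta^2w^t+F+tg$.

Moreover, $w'=w[F']$. Indeed, if $v$ is a competitor, then so is $w^t+\vartheta(v-w')$ for small $\vartheta>0$. The variational inequality for $w^t$ then gives the one for $w'$. Taking $t=t(s)$ smaller if necessary, $w'$ is admissible, and it has the given type on $I_\rho$.

\smallskip
\noindent\emph{Step 2: uniform bounds.} Let $z=(w'-w)/t\in H^2_0(\Om)$. By Proposition \ref{stability}, $z$ vanishes in $B_1\cap\{|y|>|x|\}$. The Sobolev--Poincar\'e inequality on balls centered at the origin then gives
\[
|z(X)|\le C|X|\,\|D^2z\|_{L^2(\Om)} .
\]
By \eqref{lipschitz},
\[
\|D^2z\|_{L^2(\Om)}\le C\int_\Om|X|\bigl(|\gamma_s|+|e|\bigr)\le\frac Cs .
\]
Thus $Z_s=z(s\,\cdot)$ satisfies $|Z_s|\le C|X|$, with $C$ independent of $s$.

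In $B_{s/2}$ we have $\gamma_s=0$. So Proposition \ref{uniform} applies to $w'$ and $w$ in this ball, with $L=Cts^{-\sigma}$. Altogether,
\[
|Z_s|\le C\min\{|X|,|X|^\sigma\}\quad\text{in }B_{4/s}.
\]

\smallskip
\noindent\emph{Step 3: the limit.} The rescaled difference of the loads is $\gamma+s^4e(s\,\cdot)$,  which tends to $\gamma$ as $s\to0$. By Lemma \ref{compactness}, there is a clamped function $Z$ in $S$ with
\[
\Delta^2Z=-\gamma\ \text{ in }S,\qquad|Z|\le C\min\{r,r^\sigma\}.
\]
Let $\chi_R$ be a standard radial cutoff, equal to $1$ for $2/R\le r\le R$ and supported in $\{1/R\le r\le2R\}$. Since $Z$ and $\chi_RZ^*$ are both clamped, for large $R$ we have
\[
-\int_S\gamma\,Z^*=\int_SZ\,\Delta^2(\chi_RZ^*).
\]
The function $\Delta^2(\chi_RZ^*)$ is supported in the two transition annuli, and it is bounded by $Cr^{-2-\re\kappa}$. The right side is therefore $O(R^{1-\re\kappa}+R^{\re\kappa-\sigma})$, which tends to zero as $R\to\infty$. This contradicts \eqref{nonzero}.
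\end{proof}

\subsection{The polynomial obstacle}

Here the loads are placed outside $B_1$, and (R) follows from the duality argument behind Runge's approximation theorem; see \cite{Lax}.

\begin{proof}[Proof of Theorem \ref{th-poly}]
Take $b=w_*$ and $F_0=f$. Let $\mathcal G$ be the space of symmetric continuous functions supported in $\{1\le|X|\le2\}$, with the supremum norm. Since $w_*$ is a solution and $\mu_*$ is finite on $\Om$, we have $w[f]=w_*$. Hence $0\in\mathcal O$.

We check (R). Let $w=w[f+g_0]$ be admissible, and work in the quadrant $\{x>0,\ y>0\}$. By Proposition \ref{stability}, $w$ is positive on the connected set $\overline{B_1}\cap\{0<y\le\ve x/2\}$. So there is a connected open set $U$, with compact closure in $\{w>0\}$ and in the quadrant, that contains both a disc $D\subset\{1<|X|<2\}$ and the part of $\operatorname{supp}\gamma$ in the quadrant.

The space $C_c^\infty(D)+\Delta^2C_c^\infty(U)$ is dense in $C_0(U)$. Indeed, a measure on $U$ that annihilates it is a biharmonic function in $U$ that vanishes in $D$, and so it is zero. Since $|X|$ is bounded below on $U$, we obtain $g$ and $\phi$ as in (R) in the quadrant, and we extend them symmetrically.

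By Proposition \ref{baire}, there is $g\in\mathcal O$ such that Lemma \ref{components} applies to $w=w[f+g]$. Since $g=0$ in $B_1$, the function $u=\vf_*+w$ solves \eqref{pb} in $B_1$ with obstacle $\vf_*$, and $\Delta^2u=\mu$ there.
\end{proof}

\subsection{The clamped disc}

We first place the model configuration inside a global problem.

\begin{lemma}\label{embedding}
There is a symmetric polynomial $\hat\vf$, negative on $\p\Om$, with the following property. If $\hat u$ minimizes $\int_\Om|\Delta u|^2$ in $\{u\in H^2_0(\Om):u\ge\hat\vf\}$, then $\hat u-\hat\vf$ is admissible, with load $\Delta^2\hat\vf$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\Om)$ be radial, nonnegative, and equal to $1$ in $B_3$. Let $w_0$ be the sum of $w_*$ and a smooth nonnegative radial function that vanishes on $\operatorname{supp}\chi$ and is positive on $\p\Om$. Let $u_0\in H^2_0(\Om)$ solve $\Delta^2u_0=\chi\mu_*$, and set $\vf_0=u_0-w_0$.

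The function $\vf_0$ is symmetric, continuous on $\overline\Om$, and negative on $\p\Om$. Since $w_0\ge0$ and $w_0\chi\mu_*=0$, the minimizer for the obstacle $\vf_0$ is $u_0$. In $B_3$ we have $u_0-\vf_0=w_*$ and $\Delta^2\vf_0=f$, so $\vf_0$ is smooth there.

Extend $\vf_0$ to a symmetric continuous function with compact support, convolve with Gaussians, and truncate the Taylor series. This gives symmetric polynomials $\vf_k$ that converge to $\vf_0$ uniformly on $\overline\Om$ and in $C^{N+4}(\overline{B_2})$. Subtracting polynomials of degree at most $N+3$ that tend to zero, we may assume that $\vf_k-\vf_0=O(|X|^{N+4})$. Then
\[
\sup_{B_2\setminus\{0\}}|X|^{-N}|\Delta^2\vf_k-f|\to0 .
\]

Let $u_k$ be the minimizer for the obstacle $\vf_k$. Choose a nonnegative $\chi_1\in C_c^\infty(\Om)$ equal to $1$ outside a neighborhood of $\p\Om$ in which $w_0\ge c>0$. For large $k$, the function $u_0+\|\vf_k-\vf_0\|_{L^\infty(\Om)}\chi_1$ is a competitor for $u_k$. So $u_k$ is bounded in $H^2_0(\Om)$, and each of its weak limit points lies above $\vf_0$ and has energy at most that of $u_0$. By uniqueness, $u_k\to u_0$ weakly, and hence uniformly. We take $\hat\vf=\vf_k$ with $k$ large.
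\end{proof}

\begin{proof}[Proof of Theorem \ref{th-disc}]
After a dilation, it is enough to work in $\Om=B_4$. Take $b=\hat u-\hat\vf$ and $F_0=\Delta^2\hat\vf$. Consider the real symmetric entire functions $\psi$ such that
\[
\psi=|\nabla\psi|=0\ \text{ on }\p\Om,\qquad\Delta^2\psi=O(|X|^N)\ \text{ as }X\to0 .
\]
They form a Fr\'echet space for locally uniform convergence in $\C^2$. The operator $\Delta^2$ is injective on this space, and we let $\mathcal G$ be its image, with the transported topology. By Lemma \ref{embedding}, $0\in\mathcal O$.

The map $q\mapsto\Delta^2\bigl((16-|X|^2)^2q\bigr)$ sends the symmetric polynomials of degree at most $k$ into themselves. It is injective, hence onto. Thus $\mathcal G$ contains every symmetric polynomial multiple of $|X|^N$. Property (R) follows, with $\phi=0$, from the Weierstrass theorem applied to $|X|^{-N}\gamma$.

By Proposition \ref{baire}, there is $\psi$ such that Lemma \ref{components} applies to $w=w[F_0+\Delta^2\psi]$. The obstacle $\vf=\hat\vf+\psi$ is entire and negative on $\p\Om$. Since $\psi\in H^2_0(\Om)$, the corresponding minimizer is $u=\vf+w$.
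\end{proof}

\section{Proof of Theorem \ref{th-blowup}}\label{sec6}

We now choose the opening of the wedge so that an oscillating mode has the same growth as the obstacle. The solution is then obtained from a Hopf bifurcation, which we treat by degree theory in the spirit of \cite{I}.

\subsection{Choice of the parameters}

As in Lemma \ref{exponents}(b), the function $\sin\zeta+\zeta$ has a zero other than $0$. Such a zero is neither real nor purely imaginary, so by symmetry there is one, $\zeta_0$, in the open first quadrant. It is simple, because $\cos\zeta_0=-1$ would give $\zeta_0=-\sin\zeta_0=0$. Hence the equation
\begin{equation}\label{zeta}
\sin\zeta+\frac{\sin2\alpha}{2\alpha}\,\zeta=0
\end{equation}
has a simple root $\zeta(\alpha)$, analytic near $\alpha=0$, with $\zeta(0)=\zeta_0$.

By \eqref{char}, $\kappa(\alpha)=1+\zeta(\alpha)/(2\alpha)$ is an exponent of $\{|\theta|<\alpha\}$ with even profile. For small $\alpha>0$ we have $\re\kappa'(\alpha)<0$, and $\re\kappa(\alpha)\to\infty$ as $\alpha\downarrow0$. So, for every large even $d$, there are $\alpha_0>0$ and $\xi_0>0$ with
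\[
\kappa(\alpha_0)=d+i\xi_0,\qquad\re\kappa'(\alpha_0)\ne0,
\]
and $\alpha_0\to0$ as $d\to\infty$.

The real part of \eqref{zeta} determines $\cosh(\operatorname{Im}\zeta)$ in terms of $\re\zeta>0$. Therefore $d\pm i\xi_0$ are the only exponents of $\{|\theta|<\alpha_0\}$ with even profile and real part $d$. By Lemma \ref{exponents}(c), an even profile is determined by its value at $\theta=0$.

Let $\Phi_\alpha(\theta)=(\sin^2\theta-\sin^2\alpha)^3$. Then $r^d\Phi_\alpha$ is the polynomial in Theorem \ref{th-blowup}, with $a=\sin\alpha$, and $\Delta^2(r^d\Phi_\alpha)=r^{d-4}f_\alpha$, where
\[
f_\alpha=\Phi_\alpha''''+\bigl(d^2+(d-2)^2\bigr)\Phi_\alpha''+d^2(d-2)^2\Phi_\alpha .
\]

\begin{lemma}\label{positive}
If $\alpha$ is small and $d$ is large, then $f_\alpha>0$ on $[\alpha,\pi/2]$.
\end{lemma}

\begin{proof}
Write $s=\sin\theta\ge a$ and $P(s)=(s^2-a^2)^3$. Then
\[
P''''=360s^2-72a^2\ge288s^2,\qquad0\le sP'\le\tfrac14s^2P'',\qquad|P^{(j)}|\le Cs^{6-j}.
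\]
Now $\Phi_\alpha''''=P''''\cos^4\theta+O(s^4)$ and $\Phi_\alpha''=P''\cos^2\theta-sP'$. So, for an absolute constant $\theta_0>0$, we have $\Phi_\alpha''''>0$, $\Phi_\alpha''\ge0$ and $\Phi_\alpha\ge0$ on $[\alpha,\theta_0]$. If $\alpha\le\theta_0/2$, then $\Phi_\alpha\ge c>0$ on $[\theta_0,\pi/2]$, and there the last term of $f_\alpha$ dominates for large $d$.
\end{proof}

We fix such a $d$, and we let $q=(\alpha,\xi)$ vary in a small closed disc $\mathcal Q$ centered at $q_0=(\alpha_0,\xi_0)$.

\subsection{A fixed point problem on the torus}

We look for $w=r^dV(\xi\log r,\theta)$. Here $V=V(\tau,\theta)$ belongs to the Banach space $E$ of real continuous functions on $\mathbb T=(\R/2\pi\mathbb Z)\times(\R/\pi\mathbb Z)$ that are even in $\theta$. In $\R^2\setminus\{0\}$, problem \eqref{pb-w} with load $r^{d-4}f_\alpha$ becomes
\begin{equation}\label{pb-torus}
V\ge0,\qquad\mathcal L_\xi V+f_\alpha\ge0,\qquad V\,(\mathcal L_\xi V+f_\alpha)=0,
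\end{equation}
where
\[
\mathcal L_\xi=\bigl((\xi\p_\tau+d)^2+\p_\theta^2\bigr)\bigl((\xi\p_\tau+d-2)^2+\p_\theta^2\bigr).
\]
Let $\Sigma_\alpha=\{|\theta|<\alpha\}\subset\mathbb T$ and $V_\alpha=\max\{-\Phi_\alpha,0\}$. As in Lemma \ref{model}, the measure $\mu_\alpha=\mathcal L_\xi V_\alpha+f_\alpha$ vanishes in $\Sigma_\alpha$ and satisfies $\mu_\alpha\ge f_\alpha\chi_{\mathbb T\setminus\Sigma_\alpha}$. By Lemma \ref{positive}, $V_\alpha$ solves \eqref{pb-torus}.

Fix $M>0$ so large that $\mathcal L_\xi+M$ is coercive on $H^2(\mathbb T)$, uniformly for $q\in\mathcal Q$. By the Lions--Stampacchia theorem \cite{LS}, for each $h\in E$ there is a unique nonnegative $V\in H^2(\mathbb T)$ such that
\begin{equation}\label{vi}
\bigl\langle(\mathcal L_\xi+M)V+f_\alpha-M(V_\alpha+h),\ V'-V\bigr\rangle\ge0
\end{equation}
for all nonnegative $V'\in H^2(\mathbb T)$. We set $\mathcal S_q(h)=V-V_\alpha$, which belongs to $E$ by uniqueness. By coercivity, $(q,h)\mapsto\mathcal S_q(h)$ is continuous and maps bounded sets to bounded subsets of $H^2(\mathbb T)$. So it is a compact map into $E$. If $\mathcal S_q(h)=h$, then $V_\alpha+h$ solves \eqref{pb-torus}.

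For $h\in L^2(\mathbb T)$, let $T_qh\in H^2_0(\Sigma_\alpha)$ be the solution of
\[
(\mathcal L_\xi+M)\,T_qh=Mh\quad\text{in }\Sigma_\alpha,
\]
extended by zero. This defines a compact linear operator $T_q$ on $E$.

\begin{lemma}\label{linearization}
The operator $T_q$ depends continuously on $q$ in the operator norm. Moreover,
\[
R_t(q,h):=t^{-1}\mathcal S_q(th)-T_qh\longrightarrow0\quad\text{in }E\quad\text{as }t\downarrow0,
\]
uniformly for $q\in\mathcal Q$ and for $h$ in bounded subsets of $E$.
\end{lemma}

\begin{proof}
Taking $V'=V_\alpha$ in \eqref{vi} and writing $Z=\mathcal S_q(h)$, we find
\[
\bigl\langle(\mathcal L_\xi+M)Z,Z\bigr\rangle+\int V\,d\mu_\alpha\le M\int hZ .
\]
Since $Z=V\ge0$ outside $\Sigma_\alpha$, this gives
\begin{equation}\label{apriori}
\|Z\|_{H^2(\mathbb T)}\le C\|h\|_E,\qquad\int_{\mathbb T\setminus\Sigma_\alpha}f_\alpha|Z|\le C\|h\|_E^2 .
\end{equation}

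Let $t_k\downarrow0$ and $q_k\to q$, and let $h_k$ be bounded in $E$, with weak limit $h$ in $L^2(\mathbb T)$. By \eqref{apriori}, the functions $t_k^{-1}\mathcal S_{q_k}(t_kh_k)$ are bounded in $H^2(\mathbb T)$, and any weak limit point vanishes outside $\Sigma_\alpha$. On each compact subset of $\Sigma_\alpha$, the solutions of \eqref{vi} are positive for large $k$, so there the variational inequality is an equation. Hence the only limit point is $T_qh$, and the convergence is uniform by the compact embedding.

In the same way, $T_{q_k}h_k\to T_qh$ and $T_qh_k\to T_qh$ uniformly. Both assertions follow by contradiction.
\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Theorem \ref{th-blowup}]
The operator $T_q$ commutes with translations in $\tau$. If $H=H(\theta)$ is a complex, even, $\pi$-periodic continuous function, then
\[
T_q\bigl(\re(e^{i\tau}H)\bigr)=\re\bigl(e^{i\tau}\,T^{\kappa,\alpha}H\bigr),\qquad\kappa=d+i\xi .
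\]
Here $T^{\kappa,\alpha}$ is defined as $T_q$ is, on the interval $(-\alpha,\alpha)$, with the operator in \eqref{ode} in place of $\mathcal L_\xi$. This makes sense for all complex $\kappa$ near $\kappa_0=d+i\xi_0$. It is a compact operator, holomorphic in $\kappa$ and jointly norm continuous in $(\kappa,\alpha)$.

By our choice of the parameters, the kernel of $I-T^{\kappa_0,\alpha_0}$ is spanned by a profile $\Psi$ with $\Psi(0)=1$, extended by zero. Expanding in Fourier series in $\tau$, we see that the kernel of $I-T_{q_0}$ in $E$ is $\{\re(c\,e^{i\tau}\Psi):c\in\C\}$.

Choose $H_0$ outside the range of $I-T^{\kappa_0,\alpha_0}$, and define
\[
\ell(h)=\frac1\pi\int_0^{2\pi}h(\tau,0)\,e^{-i\tau}\,d\tau,\qquad
\mathcal B_q(h,c)=\bigl(h-T_qh-\re(c\,e^{i\tau}H_0),\ \ell(h)\bigr).
\]
The operator $\mathcal B_q$ is a compact perturbation of the identity of $E\times\C$. If $\mathcal B_{q_0}(h,c)=0$, the first Fourier coefficient in $\tau$ gives $c=0$, and then $\ell(h)=0$ gives $h=0$. So, after shrinking $\mathcal Q$, the operator $\mathcal B_q$ is invertible for all $q\in\mathcal Q$. Let $(h_q,c_q)=\mathcal B_q^{-1}(0,1)$.

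We claim that $q\mapsto c_q$ vanishes only at $q_0$ and has nonzero degree on $\mathcal Q$, if $\mathcal Q$ is small. Indeed, for $(\kappa,\alpha)$ near $(\kappa_0,\alpha_0)$ the system
\[
H-T^{\kappa,\alpha}H=c\,H_0,\qquad H(0)=1
\]
has a unique solution, for the same reason as above. This defines a continuous function $c(\kappa,\alpha)$, holomorphic in $\kappa$, with $c_q=c(d+i\xi,\alpha)$. It vanishes exactly when $\kappa$ is an exponent with even profile, that is, when $\kappa=\kappa(\alpha)$. By the argument principle and Cauchy's formula,
\[
c(\kappa,\alpha)=\bigl(\kappa-\kappa(\alpha)\bigr)^k\,\tilde c(\kappa,\alpha)
\]
for a fixed $k\ge1$ and a continuous nonvanishing $\tilde c$. Since $\re\kappa'(\alpha_0)\ne0$, the map $(\alpha,\xi)\mapsto d+i\xi-\kappa(\alpha)$ is a local diffeomorphism at $q_0$. The degree is therefore $\pm k$, which proves the claim.

Let $\mathcal U=\{h\in E:\|h\|_E\le K\}\times\mathcal Q$, with $K=1+\max_{\mathcal Q}\|h_q\|_E$. For $t>0$ define $\mathcal F_t:\mathcal U\to E\times\C$ by
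\[
\mathcal F_t(h,q)=(h,0)-\mathcal B_q^{-1}\bigl(R_t(q,h),1\bigr).
\]
Identifying $\C$ with $\R^2$, this is a compact perturbation of the identity. By Lemma \ref{linearization}, as $t\downarrow0$ it converges uniformly to
\[
\mathcal F_0(h,q)=(h-h_q,\,-c_q).
\]
The map $\mathcal F_0$ is bounded away from zero on $\p\mathcal U$. Deforming $h_q$ linearly to $0$, we see that its Leray--Schauder degree is $\pm k$. Hence $\mathcal F_t$ has a zero $(h,q)$ for every small $t>0$. This means that
\[
\mathcal S_q(th)=th,\qquad\ell(h)=1 .
\]
Thus $V=V_\alpha+th$ solves \eqref{pb-torus}, and it is not constant in $\tau$.

Set $\vf=r^d\Phi_\alpha$ and $u=\vf+r^dV(\xi\log r,\theta)$. Then $u$ solves \eqref{pb} in $\R^2\setminus\{0\}$, it satisfies $u(\varrho X)=\varrho^du(X)$ with $\varrho=e^{2\pi/\xi}$, and it is not homogeneous. By this scaling, $u\in H^2_{\rm loc}(\R^2)$, and $\Delta^2u$ has finite mass in $B_1\setminus\{0\}$. Cutting off a test function in $B_s$ produces an error $O(s^{d-2})$, so \eqref{pb} holds across the origin as well.

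Finally, the limits of $s^{-d}(u-\vf)(s\,\cdot)$ as $s\downarrow0$ are exactly the functions $r^dV(\xi\log r+\tau_0,\theta)$ with $\tau_0\in\R$. They form a continuum, and none of them is homogeneous.
\end{proof}

\begin{thebibliography}{KMR}

\bibitem[A]{A} G. Aleksanyan, \emph{Regularity of the free boundary in the biharmonic obstacle problem}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Art. 206.

\bibitem[ADS]{ADS} S. N. Antontsev, J. I. D\'iaz, S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem[C]{C} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem[CF]{CF} L. A. Caffarelli, A. Friedman, \emph{The obstacle problem for the biharmonic operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 151--184.

\bibitem[CFT]{CFT} L. A. Caffarelli, A. Friedman, A. Torelli, \emph{The free boundary for a fourth order variational inequality}, Illinois J. Math. \textbf{25} (1981), 402--422.

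\bibitem[Co]{Co} C. V. Coffman, \emph{On the structure of solutions to $\Delta^2u=\lambda u$ which satisfy the clamped plate conditions on a right angle}, SIAM J. Math. Anal. \textbf{13} (1982), 746--757.

\bibitem[F]{F} J. Frehse, \emph{On the regularity of the solution of the biharmonic variational inequality}, Manuscripta Math. \textbf{9} (1973), 91--103.

\bibitem[GP]{GP} N. Garofalo, A. Petrosyan, \emph{Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem}, Invent. Math. \textbf{177} (2009), 415--461.

\bibitem[I]{I} J. Ize, \emph{Bifurcation theory for Fredholm operators}, Mem. Amer. Math. Soc. \textbf{7} (1976), no. 174.

\bibitem[K]{K} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem[KMR]{KMR} V. A. Kozlov, V. G. Maz'ya, J. Rossmann, \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}, Amer. Math. Soc., Providence, 1997.

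\bibitem[La]{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem[Le]{Le} H. Lewy, \emph{On a variational problem with inequalities on the boundary}, J. Math. Mech. \textbf{17} (1968), 861--884.

\bibitem[LS]{LS} J.-L. Lions, G. Stampacchia, \emph{Variational inequalities}, Comm. Pure Appl. Math. \textbf{20} (1967), 493--519.

\bibitem[Mof]{Mo} H. K. Moffatt, \emph{Viscous and resistive eddies near a sharp corner}, J. Fluid Mech. \textbf{18} (1964), 1--18.

\bibitem[Mon]{M} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. \textbf{13} (2003), 359--389.

\bibitem[R]{R} H. Robbins, \emph{Junction phenomena for optimal control with state-variable inequality constraints of third order}, J. Optim. Theory Appl. \textbf{31} (1980), 85--99.

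\bibitem[Sa1]{Sa1} M. Sakai, \emph{Regularity of a boundary having a Schwarz function}, Acta Math. \textbf{166} (1991), 263--297.

\bibitem[Sa2]{Sa2} M. Sakai, \emph{Regularity of free boundaries in two dimensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{20} (1993), 323--339.

\bibitem[Sc]{Sc} D. G. Schaeffer, \emph{Some examples of singularities in a free boundary}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 133--144.

\bibitem[Sch]{Sch} B. Schild, \emph{On the coincidence set in biharmonic variational inequalities with thin obstacles}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 559--616.

\bibitem[Se]{Se} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 615--629.

\bibitem[W]{W} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. \textbf{138} (1999), 23--50.

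\end{thebibliography}

\end{document}
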